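\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\O{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\X{{\mathcal X}}
\def\e{\varepsilon}
\def\ol{\overline}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\hl{\hat\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\title[Weak positivity without Frobenius stability]{Weak positivity theorem for fibers of general type without Frobenius stability}
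\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a fibration in characteristic $p>0$ whose geometric generic fiber is smooth and of general type, with finitely generated canonical ring. We prove that $f_*\omega_{X/Y}^m$ is weakly positive for all $m\gg0$, and that it is even generically globally generated on a finite cover of $Y$. Nothing is assumed about the Frobenius stable canonical ring, the special fibers, or $p$. The result extends to klt pairs with a log resolution. We show that it is false for $F$-pure pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a fibration between smooth projective varieties over an algebraically closed field, with geometric generic fiber $F$. In characteristic zero, Viehweg \cite{Vie83} extended work of Fujita and Kawamata by proving that $f_*\omega_{X/Y}^m$ is weakly positive for all $m\ge1$. There is also a version for log canonical pairs \cite{Cam04}.

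In characteristic $p>0$, this can fail for $m=1$ when $F$ is a smooth curve of genus two \cite{MB81}, and for all $m$ when $F$ has a cusp \cite{Ray78,Xie10}. The natural question is therefore whether it holds for $m\gg0$ when $F$ is smooth. After results of Koll\'ar \cite{Kol90} and Patakfalvi \cite{Pat14}, Ejiri \cite[Theorem 1.1]{Eji17} obtained weak positivity for $m\gg0$, also for pairs, under two hypotheses:
\begin{itemize}
\item[(i)] the canonical ring of $F$ is finitely generated;
\item[(ii)] $S^0(F,mK_F)=H^0(F,mK_F)$ for all $m\gg0$.
\end{itemize}
Here $S^0$ is the stable image of the trace of Frobenius. The effective version in \cite{Eji19} keeps both hypotheses. Without (ii), it is known that $f_*\O_X(mK_{X/Y}+A)$ is weakly positive for a sufficiently ample $A$ if $F$ is smooth and $K_F$ is nef \cite{Eji22}. It is also known that $K_{X/Y}$ is pseudo-effective if $F$ is integral and not uniruled \cite{Pat20}.

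For $F$ of general type, (ii) is a condition on the canonical model of $F$. When the index of this model is prime to $p$, it says that the model is $F$-pure \cite[\S3]{Eji17}. This is a real restriction. Some rational double points are not $F$-pure for $p\le5$, and there are canonical threefold singularities which are not $F$-pure for every $p$ \cite{CTW18}. Our main theorem removes (ii) for fibers of general type. It also strengthens the conclusion, and it allows $p$ to divide the denominators of the boundary. We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a surjective morphism of normal projective varieties whose geometric generic fiber $F$ is a normal variety. Let $\Delta$ be an effective $\Q$-divisor on $X$, and let $a>0$ be an integer such that $a\Delta$ is integral. Assume that
\begin{itemize}
\item[(a)] $K_F+\Delta_F$ is big and its section ring is finitely generated, and
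\item[(b)] $(F,\Delta_F)$ is strongly $F$-regular, or it is klt and has a log resolution.
\end{itemize}
For $a\mid m$ put $V_m:=(f_*\O_X(m(K_X+\Delta))\otimes\O_Y(-mK_Y))^{**}$. Then there are an integer $m_0$ and a finite surjective morphism $g:Y'\to Y$ from a normal variety such that, for every multiple $m\ge m_0$ of $a$, the sheaf $(g^*V_m)^{**}$ is generically globally generated and $V_m$ is weakly positive.
\end{thm}

Condition (b) holds when $F$ is smooth and $\Delta=0$. In low dimension, finite generation is known, and we obtain the next theorem. Its first case was proved for $p\ge7$ in \cite[Theorem 1.3]{Eji17}.

\begin{thm}\label{thm:low}
Let $f:X\to Y$ be a fibration between smooth projective varieties whose geometric generic fiber $F$ is smooth and of general type. Assume that $\dim F=2$, or that $\dim F=3$ and $p\ge7$. Then $f_*\omega_{X/Y}^m$ is weakly positive for every $m\gg0$.
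\end{thm}

Unlike in characteristic zero, one cannot replace klt by log canonical in (b). One cannot even replace strong $F$-regularity by $F$-purity.

\begin{thm}\label{thm:example}
For every $p$ there are a smooth projective morphism $f:X\to\PP^1$ with connected fibers, an integer $a>0$ prime to $p$, and an effective $\Q$-divisor $\Delta$ with $a\Delta$ integral, such that:
\begin{itemize}
\item[(1)] $(F,\Delta_F)$ is sharply $F$-pure;
\item[(2)] $K_{X/\PP^1}+\Delta$ is semi-ample and is big on $F$;
\item[(3)] $f_*\O_X(am(K_{X/\PP^1}+\Delta))$ has $\O_{\PP^1}(-1)$ as a quotient for every $m\ge1$.
\end{itemize}
\end{thm}

We do not settle the question above for all smooth $F$, since our proof uses both parts of (a). Ejiri's theorem also applies to some fibers which are not of general type, and those are not covered here.

The proof of Theorem \ref{thm:main} has three parts. First, as in \cite{Pat14,Eji17}, the trace of Frobenius divides pole orders along divisors of $Y$ by powers of $p$. Differentiating a concave function allows us to use this with local splittings on $F$ in place of (ii). This controls a nonzero ideal of the canonical ring (Proposition \ref{prop:key}). Second, we make the positivity of this ideal strict in the directions in which $F$ varies. This part is modelled on the ampleness arguments of Viehweg and Koll\'ar \cite{Kol90}. Third, we pass from the ideal to the whole ring by a semicontinuity theorem for valuations (Theorem \ref{thm:val}).

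\subsection{Notation}
The letter $q$ denotes a power of $p$. A coherent sheaf $V$ on a normal projective variety is \emph{weakly positive} if, given an ample divisor $H$ and $\alpha>0$, the sheaf $(S^{\alpha\beta}V)^{**}(\beta H)$ is generically globally generated for some $\beta>0$. A \emph{divisorial valuation} of a function field is a positive multiple of $\ord_D$, where $D$ is a prime divisor on a normal model. Its restriction to a subfield containing the ground field is divisorial or trivial.

\section{Preliminaries}

\subsection{Trace of Frobenius morphisms}
Let $\FF$ be a function field of transcendence degree $n$ over a perfect field. Let $\omega$ be its one-dimensional space of rational $n$-forms, and put $P(\FF):=\bigoplus_{m\in\Z}\omega^{m}$. If $q=p^e$ and $\mathcal C$ is the Cartier operator, the trace map is
$$\Tr_q:\omega^{(m-1)q+1}\to\omega^m,\qquad \Tr_q(s^q\theta)=s\,\mathcal C^e(\theta)\quad(s\in\omega^{m-1},\ \theta\in\omega).$$
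It satisfies $\Tr_q(s^qu)=s\Tr_q(u)$ and $\Tr_q\Tr_{q'}=\Tr_{qq'}$, and it commutes with extension of the perfect ground field. We use the following standard facts.
\begin{itemize}
\item[(T1)] If $l+N\equiv1\pmod q$, then $\Tr_q(uu')$ is a perfect pairing between the $\FF^q$-vector spaces $\omega^l$ and $\omega^N$.
\item[(T2)] Let $z_1,\dots,z_n$ be a separating transcendence basis, and write $S\in\FF$ as $\sum_{0\le\alpha_i<q}s_\alpha^qz^\alpha$. Then $s_\alpha\,dz=\Tr_q(S\prod_i z_i^{q-1-\alpha_i}dz)$.
\item[(T3)] For $\theta\in\omega$ and a prime divisor $D$ on a normal model, $\ord_D\Tr_q(\theta)\ge\lfloor\ord_D(\theta)/q\rfloor$. Hence, given a divisorial valuation $w$ and $\theta\ne0$, there is a constant $C$ with $w(\Tr_q(S\theta)/\theta)\ge w(S)/q-C$ for all $S$ and $q$.
\end{itemize}
In these terms, a normal pair $(F',\Delta')$ is \emph{strongly $F$-regular} if the following holds. For each affine open set $U$ and each $0\ne S\in\O(U)$, there are $q>1$ and $\psi\in\omega^{1-q}$ with $\dv\psi\ge(q-1)\Delta'$ on $U$ and $\Tr_q(S\psi)=1$. Note that
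\begin{equation}\label{eq:iterate}
\Tr_q(\eta)=1\quad\Longrightarrow\quad\Tr_{q^e}\bigl(\eta^{(q^e-1)/(q-1)}\bigr)=1\quad(e\ge1).
\end{equation}
So $q$ may be replaced by any of its positive powers.

\begin{notation}\label{not:ring}
Let $\Omega\supseteq k$ be algebraically closed. Let $(F,\Delta_F)$ be a normal projective pair over $\Omega$ of dimension $n\ge1$ satisfying (a) and (b), with $a\Delta_F$ integral. Let $\FF$ be its function field, and put
$$R:=\bigoplus_{m\ge0}R_m,\qquad R_m:=\{s\in\omega^m\mid\dv s+m\Delta_F\ge0\}\cup\{0\}.$$
The ring $R$ is normal and finitely generated. By bigness, its graded field of fractions is $P(\FF)$. We write $R^{(a)}:=\bigoplus_{a\mid m}R_m$. By (T3), $\Tr_q(R_{(m-1)q+1})\subseteq R_m$ if $a\mid m$.
\end{notation}

Condition (b) is used only through the next lemma.

\begin{lem}\label{lem:split}
Let $0\ne\gamma\in R_l$. There are $q>1$, functions $y_0,\dots,y_r\in\FF^\times$, and forms $\psi_0,\dots,\psi_r\in\omega^{1-q-l}$ such that, for all $i$, all $m$ and all $s\in R_m$,
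$$\Tr_q(\gamma\psi_i)=1\qquad\text{and}\qquad s^{l+q-1}\psi_i^m\in\Omega[y_0/y_i,\dots,y_r/y_i].$$
\end{lem}

\begin{proof}
There is a strongly $F$-regular projective pair $(F',\Delta')$ with function field $\FF$ on which $\dv s+m\Delta'\ge0$ for all nonzero $s\in R_m$. In the klt case, take a log resolution and the positive part of the crepant boundary. This is a simple normal crossing pair with coefficients less than one, so it is strongly $F$-regular \cite{HW02}.

Embed $F'$ in projective space by $(y_0:\dots:y_r)$, with affine charts $U_i$. Choose $0\ne\chi_i\in\omega^{-l}$ with $\dv\chi_i\ge l\Delta'$ on $U_i$. Apply the definition above to $\gamma\chi_i\in\O(U_i)$, with one $q$ for all $i$, and multiply the resulting form by $\chi_i$. This gives $\psi_i$ with $\Tr_q(\gamma\psi_i)=1$ and $\dv\psi_i\ge(l+q-1)\Delta'$ on $U_i$.
\end{proof}

\subsection{Base change and relative traces}\label{ss:rel}
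Let $f$ and $\Delta$ be as in Theorem \ref{thm:main}.

\begin{lem}\label{lem:bc}
Let $Y_1\to Y$ be an alteration with $Y_1$ smooth and projective. Let $X_1$ be the normalization of the main component of $X\times_YY_1$, and let $\Delta_1$ be the closure of the pullback of $\Delta$ to the generic fiber of $f_1:X_1\to Y_1$. Let $g:Y'\to Y$ be the finite part of the Stein factorization of $Y_1\to Y$.

Suppose that $m>0$, that $a\mid m$, and that ${f_1}_*\O_{X_1}(m(K_{X_1/Y_1}+\Delta_1))$ is generically globally generated. Then so is $(g^*V_m)^{**}$, and $V_m$ is weakly positive.
\end{lem}

\begin{proof}
Remove closed sets of codimension at least two from $Y$, and then from $X$. We may thus assume that $X$ and $Y$ are smooth, that $V_m$ is locally free, and that $Y_1=Y'$ is finite and flat over $Y$. Then $X\times_YY'$ is a Gorenstein variety whose relative dualizing sheaf is the pullback of $\omega_{X/Y}$. By duality, $\omega_{X_1/Y'}$ is this pullback multiplied by the conductor ideal. Flat base change now gives a generically bijective inclusion ${f_1}_*\O_{X_1}(m(K_{X_1/Y'}+\Delta_1))\subseteq g^*V_m$. This proves the first claim.

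By the Cayley--Hamilton theorem, each global section of $g^*V_m$ is integral over $\bigoplus_NH^0(Y,S^NV_m)$. So the generic fiber of $\bigoplus_NS^NV_m$ is a finite module over the $k(Y)$-algebra generated by global sections. Choose a very ample $H$ such that a finite set of module generators consists of sections of the sheaves $(S^NV_m)(H)$. Then $(S^NV_m)(H)$ is generically globally generated for all $N$, so $V_m$ is weakly positive.
\end{proof}

By flattening and \cite{dJ96}, we may therefore replace $k(Y)$ by a sufficiently large finite extension and assume the following: $Y$ is smooth, $f$ is equidimensional, and the components of $\Delta$ have geometrically integral generic fibers. Then
$$V_m:=f_*\O_X(mK_{X/Y}+\lfloor m\Delta\rfloor)\subseteq V'_m:=f_*\O_X(mK_{X/Y}+\lceil m\Delta\rceil)$$
are reflexive sheaves, equal when $a\mid m$. The geometric generic fiber of $V_m$ is $R_m$, where $\Omega=\ol{k(Y)}$.

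Let $V$ be a reflexive sheaf and $D$ a divisor on $Y$ with coefficients in $\Z[1/p]$. We put
$$\Gamma(V,D):=\bigcup_{q\gg0}H^0\bigl(Y,(V\otimes\O_Y^{1/q})(-D)\bigr).$$
Membership in this set can be checked in codimension one. The trace of the relative Frobenius morphism \cite[\S2.3]{Eji17} extends $\Tr_q$ to a map $\O_X((1-q)K_{X/Y})\to\O_X\otimes_{\O_Y}\O_Y^{1/q}$. Since $\lceil((m-1)q+1)\Delta\rceil\le q\lceil m\Delta\rceil$, we get
\begin{equation}\label{eq:trace}
\Tr_q\Gamma(V'_{(m-1)q+1},D)\subseteq\Gamma(V'_m,D/q).
\end{equation}

\section{Canonical rings}
We keep Notation \ref{not:ring} throughout this section.

\subsection{Filtrations compatible with the trace}
\begin{defn}
A function $\lambda$ from the homogeneous elements of $R$ to $[-\infty,\infty]$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\{s\in R_m\mid\lambda(s)\ge t\}$ is an $\Omega$-subspace for all $m$ and $t$;
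\item[(A2)] $\lambda(ss')\ge\lambda(s)+\lambda(s')$ whenever $\lambda(s),\lambda(s')>-\infty$;
\item[(A3)] $\lambda(\Tr_qs)\ge\lambda(s)/q$ whenever $s\in R_{(m-1)q+1}$ and $a\mid m$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:key}
Let $\gamma,c_0\in R$ be nonzero and homogeneous. There are an integer $\rho>0$ and a nonzero homogeneous $c\in c_0R$ of positive degree with the following property.

Let $\lambda$ be admissible, with $\lambda>-\infty$ on $cR$. Let $t\ge0$ satisfy $\lambda(\gamma s)\ge\lambda(s)+t$ for all $s$, where $t=0$ if $\deg\gamma=0$. Then, for all $m$ and all $\delta>0$, the space $(cR)_m$ is spanned by elements $\Tr_q(s)$ with
$$s\in(cR)_{(m-1)q+1}\qquad\text{and}\qquad\lambda(s)/q>t(m-1)/\rho-\delta.$$
\end{prop}

\begin{proof}
Take $q,y_i,\psi_i$ from Lemma \ref{lem:split}, and put $\rho:=\deg\gamma+q-1$. Choose nonzero homogeneous generators $x_1,\dots,x_\nu$ of $R$ of positive degree. We may arrange that $\gamma$ and $c_0$ are monomials in the $x_j$ up to scalars, and that the $y_i$ and $\gamma\psi_i$ are Laurent monomials. Write $\gamma\psi_i=x^{\beta_i}$. Put $c:=(x_1\cdots x_\nu)^\kappa$, where $\kappa$ is so large that $c\in c_0R$ and $\kappa$ exceeds the absolute values of all entries of the $\beta_i$.

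\textbf{Step 1.} We construct a concave function. On nonzero elements we may replace $\lambda$ by $\min(\lambda,C\deg)$ with $C\gg0$, since this preserves the hypotheses. For $\alpha\in\Z_{>0}^\nu$, the limit
$$\hl(\alpha):=\lim_{N\to\infty}\lambda(x^{N\alpha})/N\ge\lambda(x^\alpha)$$
then exists and is finite. The function $\hl$ is homogeneous and superadditive. It therefore extends to a continuous, homogeneous, concave function on $\mathbb R_{>0}^\nu$.

Suppose that all entries of $\alpha\in\Z^\nu$ are at least $\kappa$. By \eqref{eq:iterate} and (A2), the elements $s_e:=x^\alpha\cdot(x^{(q-1)\alpha+\beta_i})^{(q^e-1)/(q-1)}$ of $cR$ satisfy
\begin{equation}\label{eq:lift}
x^\alpha=\Tr_{q^e}(s_e),\qquad\liminf_{e\to\infty}\frac{\lambda(s_e)}{q^e}\ge\hl\Bigl(\alpha+\frac{\beta_i}{q-1}\Bigr).
\end{equation}
If moreover $\alpha\in a\Z^\nu$, then (A3) gives
\begin{equation}\label{eq:mono}
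\hl(\alpha)\ge\hl\bigl(\alpha+\beta_i/(q-1)\bigr).
\end{equation}

\textbf{Step 2.} We show that the differential $\ell$ of $\hl$ at a point $\xi$ of differentiability behaves like a valuation. Put $\alpha_N:=a\lfloor N\xi\rfloor$. By homogeneity,
$$\ell(\beta)=\lim_{N\to\infty}\bigl(\hl(\alpha_N+\beta)-\hl(\alpha_N)\bigr)\qquad(\beta\in\mathbb R^\nu).$$
Consider a homogeneous relation $x^\mu=\sum_jb_jx^{\mu_j}$ between Laurent monomials, with $b_j\in\Omega$. Multiply it by $x^{\alpha_N}$, raise it to the power $p^e$, apply (A1), and let $e\to\infty$. This gives $\hl(\alpha_N+\mu)\ge\min_j\hl(\alpha_N+\mu_j)$ for $N\gg0$. Hence
\begin{equation}\label{eq:ultra}
\ell(\mu)\ge\min_j\ell(\mu_j).
\end{equation}
In particular $\ell(\mu)$ depends only on $x^\mu$ up to scalars, and we denote it by $\ell(x^\mu)$.

\textbf{Step 3.} We bound $\hl$ from below. The hypothesis on $t$ gives $\ell(\gamma)\ge t$, and \eqref{eq:mono} gives $\ell(\gamma\psi_i)\le0$. So $\ell(\psi_i)\le-t$ for all $i$. Choose $i$ with $\ell(y_i)$ minimal. Lemma \ref{lem:split} and \eqref{eq:ultra} show that $\ell(x_j^\rho\psi_i^{\deg x_j})\ge0$. Thus $\ell(x_j)\ge t\deg(x_j)/\rho$ for all $j$. Euler's identity yields
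$$\hl(\xi)=\sum_j\xi_j\ell(x_j)\ge\frac t\rho\sum_j\xi_j\deg x_j.$$
A concave function is differentiable almost everywhere, so this lower bound holds for all $\xi$. Now $(cR)_m$ is spanned by monomials as in \eqref{eq:lift}, and $\deg x^{\beta_i}=1-q$. The assertion follows from \eqref{eq:lift}.
\end{proof}

\subsection{Fields of definition}
Let $I\ne0$ be a homogeneous ideal of $R^{(a)}$ with $I_0=0$. Fix $l_0$ such that $I_{l_0}$ defines a birational map. For $s_0,\dots,s_n\in R_{l_0}$, the Jacobian
$$W(s_0,\dots,s_n):=s_0^{n+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)$$
is multilinear. It is a section of $(n+1)l_0(K_F+\Delta_F)+K_F$, because in a local trivialization it equals $\sum_i(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_n$. Multiplying $a$ Jacobians and one further element of $I_{l_0}$ defines a multilinear map
$$\Xi:I_{l_0}^{\times(a(n+1)+1)}\to I_{l_1},\qquad l_1:=a(n+1)l_0+a+l_0.$$
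In the situation of Subsection \ref{ss:rel}, $\Xi$ is induced by a multilinear map of sheaves from copies of $V_{l_0}$ to $V_{l_1}$. This follows from the same local formula and the map $\Omega^n_{X/Y}\to\omega_{X/Y}$ on the smooth locus of $X$.

Given $M\ge l_1$, a \emph{frame} $u$ is a choice of a basis of $I_l$ for each $l\le M$. We write $\mathbf t(u)$ for the vector of all structure constants, in this frame, of $\Xi$ and of the products $I_l\times I_{l'}\to I_{l+l'}$ with $l+l'\le M$.

\begin{prop}\label{prop:field}
For $M\gg0$ there are a point $\mathbf h\in\PP^r(\Omega)$ and an integer $d>0$ with the following properties.
\begin{itemize}
\item[(1)] For each frame $u$ there are polynomials $Q_0,\dots,Q_r$ over $k$ of degree at most $d$ such that $\mathbf h=(Q_0(\mathbf t(u)):\dots:Q_r(\mathbf t(u)))$.
\item[(2)] Let $\Omega_0\subseteq\Omega$ be the algebraic closure of $k(\mathbf h)$. There is a function field $\FF_0\subseteq\FF$ over $\Omega_0$ with $\FF=\Frac(\FF_0\otimes_{\Omega_0}\Omega)$ such that $R$ and $I$ are spanned by elements of $P(\FF_0)$.
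\end{itemize}
\end{prop}

\begin{proof}
Suppose that the algebra $R^{(a)}$ and the ideal $I$ are generated in degrees at most $m_1$. Let $A$ be the algebra generated by the $I_l$ with $l\le M_1:=\max(2m_1,l_1)$. Choose $M\ge M_1$ such that the relations between these generators are generated in degrees at most $M$.

The vectors $\mathbf t(u)$ form one orbit of $\mathbb G:=\prod_l\mathrm{GL}_{\dim I_l}$, in a linear representation defined over $k$. Let the ideal of this orbit be generated in degrees at most $d_0$. Let $\mathbf h$ be the Pl\"ucker point of the part of degree at most $d_0$ of this ideal. For any frame $u$, this part is the kernel of the linear map sending a polynomial $Q$ to the function $g\mapsto Q(g\,\mathbf t(u))$ on $\mathbb G$. The matrix entries of this map are polynomials over $k$ in $\mathbf t(u)$ of degree at most $d_0$. So (1) follows from Cramer's rule.

The closure of the orbit is defined over $\Omega_0$, and the orbit is open in its closure. Hence there is a frame $u$ whose structure constants lie in $\Omega_0$. Let $A_0$ be the $\Omega_0$-algebra generated by its members of degree at most $M_1$. The relations of degree at most $M$ are defined over $\Omega_0$, so $A=A_0\otimes_{\Omega_0}\Omega$. Let $P_0$ be the graded field of fractions of $A_0$, and let $\FF_0$ be its part of degree zero.

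Some members $s_0,\dots,s_n$ of $u$ of degree $l_0$ satisfy $\theta:=d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)\ne0$. Applying $\Xi$ shows that $\theta^a\in P_0$. Therefore $P_0=\FF_0[\theta^{\pm a}]\subseteq P(\FF_0)$.

Since $R^{(a)}$ is normal, it equals $\{s\mid sI\subseteq I\}$. So for $m\le m_1$ divisible by $a$ we have $R_m=\bigcap_ss^{-1}I_{m+\deg s}$, where $s$ runs over the members of $u$ of degree at most $m_1$. This shows that $R^{(a)}$ and $I$ are defined over $\Omega_0$. So is $R$, which is the normalization of $R^{(a)}$ in $\FF(\theta)$.
\end{proof}

\section{A semicontinuity theorem for valuations}
Let $B$ be a normal domain of finite type over $k$. Let $\X$ be the space of semivaluations $v:B\to[0,\infty]$ which are trivial on $k$. It is compact for pointwise convergence. For an ideal $\fb$, the function $v(\fb):=\min_{s\in\fb}v(s)$ is continuous on $\X$. A graded sequence $\fa_\bullet$ of nonzero ideals defines the function $\Phi(v):=\lim_Nv(\fa_N)/N=\inf_Nv(\fa_N)/N$.

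\begin{thm}\label{thm:val}
Let $\Sigma\subseteq\X$ be a nonempty finite set of divisorial valuations, and put $\fa_N:=\{s\in B\mid w(s)\ge N\text{ for all }w\in\Sigma\}$. If $v_j\to v$ in $\X$ and $\Phi(v_j)\le1$ for all $j$, then $\Phi(v)\le1$.
\end{thm}

This is an affine form of the envelope property of Boucksom and Jonsson \cite{BJ22}. For projective varieties that property was recently established by Wu \cite{Wu26} in residue characteristic zero and by Fang, Han and Xia \cite{FHX26}. We claim no novelty for it, but include a proof of the form we need. The proof uses asymptotic test ideals as in \cite{Mus13}, and the idea of averaging over a branched cover as in \cite{FN80}.

\begin{lem}\label{lem:phi}
Let $G$ be a finite group of $k$-automorphisms of $B$, and let $\fa_\bullet$ be any graded sequence of nonzero ideals. There is a homogeneous lower semicontinuous function $\varphi$ on $\X$ with $0\le\varphi\le\Phi$ which has the following property. Let $\fc,\fd$ be nonzero ideals, let $H\subseteq G$, and let $j>0$ be an integer. If
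$$w(\fc)\le j\sum_{\sigma\in H}\Phi(w\circ\sigma)+w(\fd)$$
for all divisorial $w\in\X$, then $v(\fc)\le j\sum_{\sigma\in H}\varphi(v\circ\sigma)+v(\fd)$ for all $v\in\X$.
\end{lem}

\begin{proof}
By \cite[Theorem 7.3]{dJ96}, there is a projective alteration $\pi:U\to\Spec B$ with $U$ smooth which is equivariant for a surjection $G_1\to G$ of finite groups, and such that $k(U)^{G_1}$ is purely inseparable over $(\Frac B)^G$. Since $B$ is normal, the kernel $G'$ of $G_1\to G$ acts transitively on the connected components of each geometric fiber of $\pi$. Let $\X_U$ be the compact space of semivaluations with a center on $U$. It maps continuously onto $\X$.

For an ideal $\mathfrak e\subseteq\O_U$, define $\mathfrak e^{[1/q]}$ by $\mathfrak e^{[1/q]}\omega_U=\Tr_q(\mathfrak e\,\omega_U)$. It is the smallest ideal whose $q$-th Frobenius power contains $\mathfrak e$ \cite{BMS08}. Let $N$ run over the powers of $p$. The ideals $(\fa_{qN}\O_U)^{[1/q]}$ increase with $q$, and we call their stable value $\tau_N$. Then
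$$\fa_{qN}\O_U\subseteq\tau_N^{[q]}\qquad\text{and}\qquad\tau_{qN}\subseteq\tau_N^{[q]}.$$
So on $\X_U$ the functions $v(\tau_N)/N$ increase to a lower semicontinuous, $G'$-invariant function $\varphi\le\Phi$.

Let $\mathcal L$ be very ample on $U$, and put $\mathcal M:=\omega_U\otimes\mathcal L^{\dim U+1}$. Each $\tau_N\otimes\mathcal M$ is a quotient of a direct sum of copies of $(F^e_*\omega_U)\otimes\mathcal L^{\dim U+1}$ with $e\gg0$. So it is globally generated, by Serre vanishing and Castelnuovo--Mumford regularity.

We claim that $\varphi$ is constant on the fibers of $\X_U\to\X$. Two points of such a fiber come from points $y,y'\in U(\Lambda)$ with $\pi(y)=\pi(y')$, where $\Lambda$ is an algebraically closed field with a nontrivial real valuation which is trivial on $k$. By $G'$-invariance and connectedness, it suffices to treat the case where $y$ and $y'$ lie on one irreducible component $T$ of the fiber of $\pi$.

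Fix $N$ and a real number $t<y(\tau_N)$. The set of $z\in T(\Lambda)$ with $z(\tau_N)>t$ is nonempty and open in the valuation topology, so it is Zariski dense. Hence evaluation at $y'$ on $H^0(T,\mathcal M)$ is a linear combination of evaluations at finitely many points of this set. Apply this to the global sections of $\tau_{qN}\otimes\mathcal M$. We get $y'(\tau_{qN})\ge qt-C$, with $C$ independent of $q$. Thus $\varphi(y')\ge\varphi(y)$, and the claim follows by symmetry. By compactness, $\varphi$ descends to a lower semicontinuous function on $\X$.

Finally, lift each $\sigma\in H$ to $G_1$. For each of the finitely many Rees valuations $w$ of $\fc\O_U$, (T3) gives $w(\sigma\tau_N)\ge N\Phi(w\circ\sigma)-C$. By hypothesis, $\fd^N\prod_{\sigma\in H}(\sigma\tau_N)^j$ therefore lies in the integral closure of $\fc^{N-C'}\O_U$, with $C'$ independent of $N$. Apply a lift of $v$, divide by $N$, and let $N\to\infty$.
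\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
An \emph{ideal function} is a function $b(v)=v(\fb)/m$ with $\fb\ne0$ and $m$ a positive integer. The minimum of finitely many ideal functions is an ideal function.

\textbf{Step 1.} We pass to a Galois cover. Choose a separable Noether normalization $k[z_1,\dots,z_n]\subseteq B$, and let $\tilde B$ be the normalization of $B$ in the Galois closure. Lift the $v_j$ to $\tilde B$ and take a cluster point. Let $\mathcal V$ be its finite set of conjugates over $B$, and let $\tilde\Sigma$ be the set of all extensions of members of $\Sigma$.

It suffices to find, for each $\e>0$, an ideal function $v(\fb)/m$ for $\tilde B$ which is at least $1-\e$ on $\tilde\Sigma$ and at most $1+\e$ on $\mathcal V$. Indeed, the norm to $B$ of a general $k$-linear combination of generators of $\fb$ then shows that $\Phi(v)\le(1+\e)/(1-\e)$.

We drop the tildes and extend $\fa_\bullet$ to the cover. Now $B^G=k[z_1,\dots,z_n]$ for a group $G$ of order $d$. We have $\Phi\ge1$ on $\Sigma$, and $\mathcal V$ lies in the closure of $\{\Phi\le1\}$.

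\textbf{Step 2.} We improve a given ideal function. In this step and the next two, $\fa_\bullet$ may be any graded sequence with $\Phi\ge1$ on $\Sigma$ and $\varphi<\infty$ on $\mathcal V$. Suppose that $b(v)=v(\fb)/m$ satisfies $b\le\Phi$ on divisorial valuations. Then $b\le\varphi$ on $\X$ by Lemma \ref{lem:phi}. Also, $\fa_{mN}$ lies in the integral closure of $\fb^N$. Since the normalized Rees algebra of $\fb$ is finite, there is an integer $C$ such that
$$\fa_{m(j+C)q}\subseteq(\fb^j)^{[q]}\qquad\text{for all $j$ and $q$}.$$

Take $s\in\fa_{m(j+C)q}$ and an expression $s=\sum_iu_i^qr_i$ with $u_i\in\fb^j$. Put
$$t_\sigma:=\sum_iu_i^q\,\sigma(r_i),\qquad S:=\prod_{\sigma\in G}t_\sigma.$$
Then $S$ is a polynomial in the $u_i^q$ with $G$-invariant coefficients. Hence $S=\sum_{0\le\alpha_i<q}s_\alpha^qz^\alpha$ with all $s_\alpha$ in $B$. Let $\fb_j$ be the ideal generated by the $s_\alpha$, for all $q$, all $s$ and all expressions. Thus $S\in\fb_j^{[q]}$ in every case. Put $b_j(v):=v(\fb_j)/(djm)$.

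Let $w\in\Sigma$. Since $t_1=s$, we have $w(S)\ge qjm(1+(d-1)b(w))$. So (T2) and (T3) give
\begin{equation}\label{eq:lower}
\liminf_{j\to\infty}b_j(w)\ge\frac{1+(d-1)b(w)}d.
\end{equation}

\textbf{Step 3.} We show that
\begin{equation}\label{eq:upper}
\limsup_{j\to\infty}b_j(v)\le\varphi(v)\qquad\text{for all }v\in\X.
\end{equation}
Let $\mathfrak i_\sigma$ be the ideal generated by all $r-\sigma(r)$. Put $H:=\{\sigma\mid v(\mathfrak i_\sigma)=\infty\}$ and $\mathfrak i:=\sum_{\sigma\in H}\mathfrak i_\sigma$. For $\sigma\in H$ we have $v\circ\sigma=v$ and $t_\sigma\equiv\sigma(s)$ modulo $\mathfrak i^{[q]}$. Therefore
$$\prod_{\sigma\in H}\sigma(s)\prod_{\sigma\notin H}t_\sigma\in(\fb_j+\mathfrak i)^{[q]}.$$

Let $w\in\X$ be divisorial. Choose $s\in\fa_{m(j+C)q}$ so that all $w(\sigma(s))$ are minimal. Choose $u\in\fb^j$ with $w(u)=jw(\fb)$, and $r\in B$ with $w(r-\sigma(r))=w(\mathfrak i_\sigma)$ for all $\sigma$. Adding $(ur)^q\cdot1-u^q\cdot r^q=0$ to an expression of $s$ adds $u^q(r-\sigma(r))^q$ to $t_\sigma$. After scaling $u$ by a general constant, we may thus assume that $w(t_\sigma)\le q\,w(\fb^j\mathfrak i_\sigma)$ for all $\sigma\ne1$. In particular $S\ne0$, so $\fb_j\ne0$. Letting $q\to\infty$, we obtain
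$$w(\fb_j+\mathfrak i)\le m(j+C)\sum_{\sigma\in H}\Phi(w\circ\sigma)+\sum_{\sigma\notin H}w(\fb^j\mathfrak i_\sigma).$$
Lemma \ref{lem:phi} and the inequality $b\le\varphi$ give
$$v(\fb_j)=v(\fb_j+\mathfrak i)\le dm(j+C)\varphi(v)+\sum_{\sigma\notin H}v(\mathfrak i_\sigma).$$
The last sum is finite and independent of $j$. This proves \eqref{eq:upper}.

\textbf{Step 4.} We make \eqref{eq:upper} uniform. Fix $\delta>0$. Choose $j_0$ such that $b_j\ge(1+(d-1)b)/d-\delta$ on $\Sigma$ for all $j\ge j_0$, and such that $b_{j_0}$ is finite on $\mathcal V$. Choose a rational $\delta'>0$ with $\delta'b_{j_0}\le\delta$ on $\mathcal V$.

The open sets $\{b_j<\varphi+\delta'\}$ with $j\ge j_0$ cover the compact set $\{b_{j_0}=1\}$. Let $b'$ be the minimum of $b_{j_0}$ and of the $b_j$ occurring in a finite subcover. By homogeneity,
$$b'\le\Phi':=\Phi+\delta'b_{j_0}$$
on divisorial valuations. The function $\Phi'$ comes from the graded sequence $\fa_N\fb_{j_0}^{\lceil N\delta'/(dj_0m)\rceil}$. Moreover, $b'\ge(1+(d-1)b)/d-\delta$ on $\Sigma$.

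\textbf{Step 5.} We iterate, starting from $b=0$ and the sequence of Step 1. After $i$ rounds, $\Phi$ has increased by a continuous function which is at most $i\delta$ on $\mathcal V$. By lower semicontinuity, the current function $\varphi$ is at most $1+i\delta$ on $\mathcal V$. So the process can continue, and the current ideal function satisfies
$$b\le1+i\delta\ \text{ on }\mathcal V,\qquad b\ge1-(1-1/d)^i-i\delta\ \text{ on }\Sigma.$$
It remains to take $i$ large and then $\delta$ small.
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\dim F\ge1$, and we use Notation \ref{not:ring} with $\Omega=\ol{k(Y)}$.

\textbf{Step 1.} We choose a field of definition. Let $c$ be given by Proposition \ref{prop:key} for $\gamma=c_0=1$. For $a\mid m$ put
$$I_m:=\sum_{q\ge1}\Tr_q\bigl((cR)_{(m-1)q+1}\bigr).$$
These spaces form a nonzero ideal $I$ of $R^{(a)}$ with $I_0=0$. Let $J$ be the largest homogeneous ideal of $R$ such that $\Tr_q(J_{(m-1)q+1})\subseteq I_m$ for all $q$ and all $m$ divisible by $a$. It contains $c$ and $I$.

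Apply Proposition \ref{prop:field} to $I$, and fix homogeneous generators of $R$ in $P(\FF_0)$. For $\gamma=1$ and these generators, the identities in Lemma \ref{lem:split} can be realized over $\Omega_0$. Indeed, write the $y_i$ and $\psi_i$ as fractions of elements of $R$. The identities then become finitely many polynomial equations and inequations over $\Omega_0$ in the $q$-th roots of the coefficients. They are solvable in $\Omega$, hence in $\Omega_0$.

Choose a finite extension $K_0$ of $k(\mathbf h)$ over which $\FF_0$, $R$, $I$ and these identities are defined. Put $L:=K_0^{1/p^\infty}$. We write $R_{K_0}$ and $R_L$ for the rings of elements of $R$ defined over $K_0$ and $L$. The trace maps are defined over $L$, and hence so is $J$.

Let $Y_0$ be the normalization in $K_0$ of the closure of $\mathbf h$ in $\PP^r_k$. We may assume that the coordinate $h_0$ of $\mathbf h$ is nonzero. Let $E_0$ be the ample divisor $\{h_0=0\}$ on $Y_0$. By Lemma \ref{lem:bc}, we may assume that we are in the situation of Subsection \ref{ss:rel}, that there is a morphism $Y\to Y_0$ inducing $K_0\subseteq k(Y)$, and that all forms defined over $K_0$ are defined over $k(Y)$. Let $E$ be the pullback of $E_0$ to $Y$.

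\textbf{Step 2.} We show that an element of $R_{K_0,m}$, regarded as a rational section of $mK_{X/Y}+\lfloor m\Delta\rfloor$, has no pole along a prime divisor $\Theta\subseteq X$ which dominates $Y_0$. This is clear if $\Theta$ dominates $Y$. Otherwise, take a nonzero element $\varpi$ of the maximal ideal of $\O_{Y,f(\Theta)}$.

Suppose that $\ord_\Theta\psi_i>0$ for one of the forms $\psi_i$ of Step 1. For $e\gg0$, the section $\psi_i^{(q^e-1)/(q-1)}$ is then divisible by $\varpi$ at the generic point of $\Theta$. By \eqref{eq:iterate}, the element $1$ is divisible by $\varpi^{1/q^e}$ in $\O_{X,\Theta}\otimes\O_Y^{1/q^e}$, which is absurd. Hence $\ord_\Theta\psi_i\le0$ for all $i$. Choose $i$ with $\ord_\Theta y_i$ minimal. Since $\ord_\Theta$ is trivial on $K_0$, each generator $s$ satisfies $\ord_\Theta(s^{q-1}\psi_i^{\deg s})\ge0$. So $\ord_\Theta s\ge0$, as claimed.

If $Y_0$ is a point, then $R_{K_0,m}\subseteq H^0(Y,V_m)$ for all $m$, and we are done. Assume that $\dim Y_0>0$. For $s\in R_m$, let $\lambda(s)$ be the supremum of the $t\in\Z[1/p]$ such that $s$ lies in the $\Omega$-span of
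$$J\cap R_L\cap\Gamma(V_m,tE).$$
This function is admissible, by \eqref{eq:trace} and the inclusion $I\subseteq J$. The poles of an element of $R_L$ lie over a proper closed subset of $Y_0$, so they can be cancelled by a section of a multiple of $E_0$. Hence $\lambda>-\infty$ on $J$.

Apply Proposition \ref{prop:key} with $t=0$, and then \eqref{eq:trace}. For every $0<\delta\in\Z[1/p]$ we obtain:
\begin{itemize}
\item[($*$)] for every $N$, the space $(cR)_N$ lies in the $\Omega$-span of the elements of $\Gamma(V'_N,-\delta E)$ defined over $L$;
\item[($**$)] for $a\mid l$, the space $I_l$ has a basis in $R_L\cap\Gamma(V_l,-\delta E)$.
\end{itemize}
For ($**$) we apply one more trace, and use that traces of elements of $J$ lie in $I$ when their degree is divisible by $a$.

\textbf{Step 3.} We construct a nonzero homogeneous $\gamma\in R_L$ of positive degree which lies in $\Gamma(V_{\deg\gamma},tE)$ for some $t>0$. In this step, $C$ denotes various positive integers independent of $\delta$.

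Choose a frame $u=(u_{l,i})$ as in ($**$), and put $r_l:=\dim I_l$. We only consider $l\le M$ with $r_l>0$. Let $\mathcal I_l\subseteq V_l$ be the saturated subsheaf with geometric generic fiber $I_l$. Let $D_l$ be the divisor of the rational section $u_{l,1}\wedge\dots\wedge u_{l,r_l}$ of $\det\mathcal I_l$. It has coefficients in $\Z[1/p]$, and $D_l+r_l\delta E\ge0$. Put $D:=\sum_l(D_l+r_l\delta E)$.

Multiplication and $\Xi$ are maps between the sheaves $\mathcal I_l$. By Cramer's rule, every entry of $\mathbf t(u)$ therefore has poles bounded by $D+C\delta E$. These entries lie in $L$. So the functions $Q_i(\mathbf t(u))\in L$ of Proposition \ref{prop:field} have poles bounded by $dD+C\delta E$. They define the morphism $Y\to\PP^r$, under which $\{h_0=0\}$ pulls back to $E$. Hence
\begin{equation}\label{eq:Q}
\dv Q_0(\mathbf t(u))\ge E-dD-C\delta E.
\end{equation}

Since $\bigcap_q\FF^q=\Omega$, we can fix $q$, independently of $\delta$, such that a basis of each $I_l$ with $l\le M$ is linearly independent over $\FF^q$. Also fix a multiple $m$ of $a$ such that, for each such $l$ and $N:=(m-1)q+1-l$, the space $(cR)_N$ spans $\omega^N$ over $\FF^q$. This is possible by bigness. By ($*$) and (T1), there are $u'_1,\dots,u'_{r_l}\in\Gamma(V'_N,-\delta E)$ defined over $L$ such that
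$$\gamma_l:=\det\bigl(\Tr_q(u_{l,i}u'_j)\bigr)_{i,j}\in R_{L,\,r_lm}$$
is nonzero.

At a point of codimension one of $Y$, express the $u_{l,i}$ in a local basis of $\mathcal I_l$, with matrix $\mathbf g$. Then $\gamma_l$ is $(\det\mathbf g)^{1/q}$ times the analogous determinant for the local basis. By \eqref{eq:trace}, it follows that $\gamma_l\in\Gamma(V_{r_lm},(D_l-r_l\delta E)/q)$. Together with \eqref{eq:Q}, this gives
$$\gamma:=Q_0(\mathbf t(u))\prod_l\gamma_l^{qd}\in\Gamma\bigl(V_{\deg\gamma},(1-C\delta)E\bigr).$$
For small $\delta$ this is the required element.

We have $\lambda(\gamma s)\ge\lambda(s)+t$ for all $s$. Apply Proposition \ref{prop:key} again, to this $\gamma$ and to $c_0=c$. We obtain a nonzero homogeneous $c'\in R$ and a rational $\beta>0$ such that
\begin{equation}\label{eq:gain}
\lambda(s)>\beta m\qquad\text{for all }s\in(c'R)_m\text{ and all }m\gg0\text{ divisible by }a.
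\end{equation}

\textbf{Step 4.} We express the vanishing along $E$ by finitely many valuations. Let $Z:=\Proj R_{K_0}$. Fix a sufficiently divisible $l$. Then $\O_Z(l)$ is very ample, $R_{K_0,lN}=H^0(Z,\O_Z(lN))$ for all $N$, and $l\beta\in\Z$. Replacing $c'$ by a power, we may assume that $l\mid\deg c'$. Put
$$S_N:=R_{K_0,lN}\cap H^0(Y,V_{lN}(-Nl\beta E)).$$

Choose a normal projective variety $T\to Y_0$ with generic fiber $Z$, and an ample line bundle $A$ on $T$ extending $\O_Z(l)$. Then $B_N:=H^0(T,A^N)$ is a subspace of $R_{K_0,lN}$, and $B:=\bigoplus_NB_N$ is a normal domain of finite type over $k$.

We may assume that $S_N\subseteq B_N$ for all $N$. To see this, fix $0\ne s_0\in R_{K_0,l}$. For $s\in S_N$, the poles of $s/s_0^N$ on $X$ are bounded by $N$ times a fixed Cartier divisor. After resolving the dominant map $X\dashrightarrow T$, we see that its poles on $T$ are also bounded by $N$ times a fixed divisor. As a section of $A^N$, the element $s$ has no pole on $Z$. So it suffices to twist $A$ by a suitable effective ample divisor on $Y_0$.

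For a prime divisor $\Theta\subseteq X$ and $s\in B_N$, let $\nu_\Theta(s)$ be the coefficient of $\Theta$ in $\dv s+lN\Delta-Nl\beta f^*E$. Since $B$ is finitely generated, only finitely many $\nu_\Theta$ take negative values. Call these divisors $\Theta$ \emph{bad}. By Step 2, no bad divisor dominates $Y_0$. Choose an integer $b>0$ with $\nu_\Theta\ge-bN$ on $B_N$ for all $N$ and all bad $\Theta$. For these $\Theta$ put
$$w_\Theta\Bigl(\sum_Ns_N\Bigr):=\min_N\bigl(N+\nu_\Theta(s_N)/b\bigr).$$
This valuation is nonnegative on $B$, and it is the restriction of a divisorial valuation of $k(X)(s_0)$. After increasing $b$ it is positive on every $B_N$ with $N>0$, so it is divisorial. Let $\fa_\bullet$ and $\Phi$ be defined by these valuations as in Theorem \ref{thm:val}. Then $S_N\subseteq\fa_N$.

\textbf{Step 5.} We show that for each closed point $z\in Z$ there are $m>0$ and a section
$$s_z\in R_{K_0,m}\cap H^0(Y,V_m(-E))\qquad\text{with }s_z(z)\ne0.$$
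This is clear if there is no bad divisor, so assume that there is one.

Choose a divisorial valuation $o$ of $\FF$ over $\Omega$ which is centered at a point of $\Proj R$ over $z$. We evaluate $o$ on $R_{lN}$ by trivializing $\O(l)$ at that point. Define semivaluations on $B$ by
$$v_j\Bigl(\sum_Ns_N\Bigr):=\min_N\bigl(N+j\,o(s_N)\bigr),\qquad v\Bigl(\sum_Ns_N\Bigr):=\min\{N\mid s_N(z)\ne0\}.$$
Then $v_j\to v$ as $j\to\infty$.

For $N\gg0$, the space $(c'R)_{lN}$ contains an element on which $o$ takes the value $o(c')$. By \eqref{eq:gain}, some $s\in R_L\cap\Gamma(V_{lN},Nl\beta E)$ therefore satisfies $o(s)\le o(c')$. For $q\gg0$ we have $s^q\in S_{qN}$. Hence $\Phi(v_j)\le1+j\,o(c')/N$, and letting $N\to\infty$ gives $\Phi(v_j)\le1$. Theorem \ref{thm:val} now yields $\Phi(v)\le1$.

Let $\e>0$ be rational. The ideals $\fa_N$ are homogeneous. So there are $N$, $N'$ and $s\in B_{N'}\cap\fa_N$ with $0<N'\le(1+\e)N$ and $s(z)\ne0$. For each bad $\Theta$ we have
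$$\nu_\Theta(s)\ge b(N-N')\ge-b\e N'.$$
Fix, independently of $\e$, a nonzero section $\zeta$ of $\O_{Y_0}(iE_0)$, for some $i>0$, which vanishes on the images of all bad divisors. Take $\e<l\beta/(bi)$, and replace $s$ by a power so that $b\e N'\in\Z$. Then $s_z:=\zeta^{b\e N'}s$ is a global section of $V_{lN'}(-(l\beta-bi\e)N'E)$, as required.

\textbf{Step 6.} We prove the theorem. Finitely many of the $s_z$ have no common zero on $Z$. So $R_{K_0}$ is a finite module over the $K_0$-algebra which they generate. By Step 2, we can choose homogeneous module generators which are global sections of sheaves $V_m(CE)$, for one integer $C$.

For $m\gg0$, the space $R_m$ is spanned by products of one of these generators and at least $C$ of the $s_z$, with repetitions allowed. Such products are global sections of $V_m$. Thus $V_m$ is generically globally generated for all $m\gg0$. Lemma \ref{lem:bc} gives the assertion for the original morphism.
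\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The canonical ring of $F$ is finitely generated. For surfaces this is \cite[Corollary 9.10]{Bad01}, and for threefolds of general type with $p>5$ it is \cite[Theorem 1.3]{Bir16}. So Theorem \ref{thm:main} applies with $\Delta=0$ and $a=1$.
\end{proof}

\section{A counterexample for $F$-pure pairs}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $C$ be a supersingular elliptic curve, and let $0\ne\xi\in H^1(C,\O_C)$. Let $t_0,t_1$ be coordinates on $\PP^1$, and put $S:=C\times\PP^1$. On $S$, write $\O(1)$ for the pullback of $\O_{\PP^1}(1)$, and $\mathcal A$ for the pullback of a very ample line bundle on $C$. Consider the extension
$$0\to\O(1)\to\mathcal W\to\O_S^{\oplus2}\to0$$
with class $(t_0\xi,t_1\xi)$. Put $\mathcal E:=\mathcal W\oplus\O_S\oplus\mathcal A$ and $X:=\PP(\mathcal E)$. Let $H$ be the tautological divisor, and let $f:X\to\PP^1$ be the projection.

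The subbundles $\O(1)$ and $\mathcal A$ of $\mathcal E$ define divisors $D_1$ and $D_2$. They are relative hyperplanes over $S$ and meet transversally. Since $\det\mathcal E=\O(1)\otimes\mathcal A$, we have $K_{X/\PP^1}+D_1+D_2\sim-3H$.

Frobenius kills $\xi$, so $F_S^*\mathcal E\cong\O(p)\oplus\O_S^{\oplus3}\oplus\mathcal A^p$ is globally generated. Its sections define a base point free subsystem of $|pH|$. Fix $a>6p$ prime to $p$, take general members $B_1,\dots,B_{2a}$ of this subsystem, and put
$$\Delta:=D_1+D_2+\frac1a\sum_{i=1}^{2a}B_i.$$
Then $a(K_{X/\PP^1}+\Delta)\sim a(2p-3)H$. The divisor $H$ is semi-ample, and $(H|_F)^5=\deg\mathcal A>0$. This proves (2).

Let $x\in F$ be a closed point. Let $\Pi\subseteq F$ be the intersection of those $D_j$ which contain $x$, with $\Pi=F$ if there are none. The section defining $B_i$ has nonzero constant image in $\O_S^{\oplus3}$. So $B_i$ cuts out $p$ times a hyperplane on every fiber of $\Pi\to C_\Omega$. At most six of the $B_i$ pass through $x$, since $\dim X=6$. Hence a local equation $\phi$ of $\sum_iB_i$ has order less than $a$ on $\Pi$ at $x$.

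Let $y$ be the product of local equations of the $D_j$ through $x$. For $q>1$ with $q\equiv1\pmod a$, it follows that $y^{q-1}\phi^{(q-1)/a}\notin\mathfrak m_x^{[q]}$. Fedder's criterion \cite{HW02} gives (1).

Let $\pi:S\to\PP^1$ be the projection. The connecting map $\O_{\PP^1}^{\oplus2}\to R^1\pi_*\O(1)\cong\O_{\PP^1}(1)$ is $(t_0,t_1)$. Its kernel is $\O_{\PP^1}(-1)$, so this sheaf is a quotient of $\pi_*\mathcal W$. For every $N\ge1$, the bundle $\mathcal W=\mathcal W\otimes S^{N-1}\O_S$ is a direct summand of $S^N\mathcal E$. Hence $\O_{\PP^1}(-1)$ is a quotient of $f_*\O_X(NH)=\pi_*S^N\mathcal E$. This proves (3).
\end{proof}

\begin{thebibliography}{CTW18}
\bibitem[Bad01]{Bad01} L.~B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.
\bibitem[Bir16]{Bir16} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).
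\bibitem[BMS08]{BMS08} M.~Blickle, M.~Musta\c t\u a and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008).
\bibitem[BJ22]{BJ22} S.~Boucksom and M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022).
\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004).
\bibitem[CTW18]{CTW18} P.~Cascini, H.~Tanaka and J.~Witaszek, \emph{Klt del Pezzo surfaces which are not globally $F$-split}, Int. Math. Res. Not. (2018).
\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).
\bibitem[Eji17]{Eji17} S.~Ejiri, \emph{Weak positivity theorem and Frobenius stable canonical rings of geometric generic fibers}, J. Algebraic Geom. \textbf{26} (2017), arXiv:1508.00484.
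\bibitem[Eji19]{Eji19} S.~Ejiri, \emph{Direct images of pluricanonical bundles and Frobenius stable canonical rings of fibers}, arXiv:1909.07000.
\bibitem[Eji22]{Eji22} S.~Ejiri, \emph{Numerical Kodaira dimension of algebraic fiber spaces in positive characteristic}, arXiv:2212.09245.
\bibitem[FHX26]{FHX26} Y.~Fang, J.~Han and M.~Xia, \emph{The envelope property for unibranch projective varieties}, arXiv:2611.26301.
\bibitem[FN80]{FN80} J.~E.~Forn\ae ss and R.~Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980).
\bibitem[HW02]{HW02} N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).
\bibitem[Kol90]{Kol90} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990).
\bibitem[MB81]{MB81} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque \textbf{86} (1981).
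\bibitem[Mus13]{Mus13} M.~Musta\c t\u a, \emph{The non-nef locus in positive characteristic}, Clay Math. Proc. \textbf{18} (2013).
\bibitem[Pat14]{Pat14} Zs.~Patakfalvi, \emph{Semi-positivity in positive characteristics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).
\bibitem[Pat20]{Pat20} Zs.~Patakfalvi, \emph{Pseudo-effectivity of the relative canonical divisor and uniruledness in positive characteristic}, arXiv:2009.07158.
\bibitem[Ray78]{Ray78} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, in C.~P.~Ramanujam---a tribute, Springer, 1978.
\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).
\bibitem[Wu26]{Wu26} L.~Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.
\bibitem[Xie10]{Xie10} Q.~Xie, \emph{Counterexamples to the Kawamata--Viehweg vanishing on ruled surfaces in positive characteristic}, J. Algebra \textbf{324} (2010).
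\end{thebibliography}

\end{document}
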